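# Ebenfelt's gap theorem by vanishing at a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebenfelt proved that there are gaps in the dimensions $m$ for which a modified Fubini–Study metric $\omega_n+f^*\omega_d$ is induced by a minimally embedded map into $\mathbb{CP}^m$. His proof, and later proofs of its key rank estimate, rest on Macaulay's theorem on Hilbert functions. We replace Macaulay's theorem, and the reductions needed to apply it, by a one-paragraph induction. The induction rests on the fact that an affine function vanishing to second order at a point is zero.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a nonempty connected open set, and let $\omega_N$ be the Fubini–Study form of $\mathbb{CP}^N$. For a holomorphic map $g:\Omega\to\mathbb C^N\subset\mathbb{CP}^N$,
$$g^*\omega_N=\frac{i}{2\pi}\,\partial\bar\partial\log(1+\|g\|^2).$$
The map $g$ is *minimally embedded* if its image lies in no hyperplane, that is, if $1,g_1,\dots,g_N$ are linearly independent.

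**Theorem 1.** *Let $f:\Omega\to\mathbb C^d$ be a minimally embedded holomorphic map. Then there is a minimally embedded holomorphic map $h:\Omega\to\mathbb C^m$ with*
$$\omega_n+f^*\omega_d=h^*\omega_m. \tag{1}$$
*The integer $m$ is unique, and $h$ is unique up to the action of $U(m+1)$ on $\mathbb{CP}^m$. If $0\in\Omega$ and $f(0)=0$, one can take $h(0)=0$, and such an $h$ is unique up to a unitary $m\times m$ matrix. Moreover:*

*(i) If $d\le n$, then*
$$n(d+1)-\frac{d(d-1)}2\ \le\ m\ \le\ n(d+1)+d.$$

*(ii) If $d\ge n$, then*
$$m\ \ge\ \frac{n(n+1)}2+d\ \ge\ \max\Big(\frac{n(n+3)}2,\ d\Big).$$

This is the main theorem of Ebenfelt [E, Theorem 1.1], where $f(0)=h(0)=0$ is the standing normalization. Part (ii) is slightly stronger here, since [E] states only $m\ge\max(n(n+3)/2,d)$.

### Previous proofs

The substance of the theorem is the lower bound on $m$. Ebenfelt's proof has four stages.

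1. Macaulay's theorem [M] bounds the growth of the Hilbert function of a homogeneous ideal.
2. By computing Macaulay representations, Grundmeier and Halfpap [GH, Proposition 3] bound the rank of $\|Z\|^2\|F\|^2$ for homogeneous polynomial maps $F$.
3. Homogenization and truncation of Taylor series extend this bound to holomorphic germs [E, Theorem 2.3].
4. A further step passes to $(1+\|z\|^2)(1+\|f\|^2)$ [E, Theorem 2.4].

Brooks and Grundmeier [BG, Theorem 3] also derive the rank estimate from Macaulay's theorem. So do Wang, Yue and Zhou in their 2026 preprint on Ebenfelt's SOS conjecture [WYZ, Lemma 2.2]. They treat nonhomogeneous polynomials through initial monomials and subadditivity. Gao and Ng [GN] use a hyperplane restriction theorem instead. Their method applies to general Hermitian polynomials but gives narrower gaps.

### What is new

The contribution is the proof of Lemma 2 below, which replaces all four stages. It works directly with holomorphic functions and uses only their values and first derivatives. It needs no Hilbert functions, monomial orders, homogenization, truncation or general position arguments.

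Induction by imposing a base point is a classical device for linear systems, and products vanishing to second order are familiar from Terracini's lemma. To my knowledge they have not been used before to prove this theorem. The existence and uniqueness of $h$ are standard, and we include their proofs to keep the paper self-contained.

Sections 2 and 3 prove Theorem 1. Section 4 deduces the other two results in the introduction of [E]: the list of gaps and the theorem on rational conformal factors.

## 2. The dimension estimate

For finite-dimensional vector spaces $A,V$ of holomorphic functions on $\Omega$, let $AV$ be the span of the products $\ell v$ with $\ell\in A$ and $v\in V$. For $x\in\Omega$, put $V_x=\{v\in V:v(x)=0\}$.

**Lemma 2.** *Suppose $A$ consists of affine functions, $\dim A=r\ge1$, and $\dim V=s\ge1$. Then*
$$\dim AV\ \ge\ \sum_{j=0}^{s-1}\max(r-j,\,1).$$

*Proof.* We use induction on $s$. If $r=1$ or $s=1$, both sides equal $rs$, because multiplication by a nonzero holomorphic function is injective. Otherwise, choose $v\in V$ and $x\in\Omega$ with $v(x)\ne0$. By the product rule, every element of $A_xV_x$ vanishes at $x$ together with its first derivatives. If $\ell v$ has this property for some $\ell\in A$, then so does $\ell=(\ell v)/v$. Since $\ell$ is affine, this forces $\ell=0$. Therefore
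$$AV\ \supseteq\ Av\oplus A_xV_x,\qquad\text{and so}\qquad \dim AV\ge r+\dim A_xV_x.$$
As $\dim A_x\ge r-1$ and $\dim V_x=s-1$, the induction hypothesis gives $\dim A_xV_x\ge\sum_{j=1}^{s-1}\max(r-j,1)$. ∎

Let $L=\operatorname{span}\{1,z_1,\dots,z_n\}$, and let $\dim V=d+1$. Taking $r=n+1$ and $s=d+1$ in the lemma gives
$$\dim LV-1\ \ge\
\begin{cases}
n(d+1)-\dfrac{d(d-1)}2 & \text{if } d\le n,\\[2mm]
\dfrac{n(n+1)}2+d & \text{if } d\ge n.
\end{cases} \tag{2}$$
Counting products of basis elements gives
$$\dim LV-1\ \le\ (n+1)(d+1)-1=n(d+1)+d. \tag{3}$$
These are exactly the bounds in Theorem 1. It remains to construct $h$, prove its uniqueness, and identify $m+1$ with $\dim LV$.

## 3. Proof of Theorem 1

For a nowhere vanishing holomorphic map $P:\Omega\to\mathbb C^N$, put
$$\omega(P)=\frac{i}{2\pi}\,\partial\bar\partial\log\|P\|^2.$$
Let $E(P)\subset\mathbb C^N$ be the span of the values of $P$, and let $V(P)$ be the span of its component functions. These spaces have the same dimension, since row rank equals column rank.

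The tensor product $P\otimes Q=(P_jQ_k)_{j,k}$ has norm $\|P\|\,\|Q\|$, and
$$\omega(P\otimes Q)=\omega(P)+\omega(Q),\qquad V(P\otimes Q)=V(P)V(Q).$$

The next lemma is Calabi's rigidity theorem [C], with the usual proof by polarization (see also [D]).

**Lemma 3.** *Let $P,Q$ be nowhere vanishing holomorphic maps on $\Omega$ with $\omega(P)=\omega(Q)$. Then there is a unitary map $U:E(P)\to E(Q)$ such that $UP(z)$ and $Q(z)$ are proportional for every $z\in\Omega$. In particular, $\dim V(P)=\dim V(Q)$.*

*Proof.* On a ball $B\subset\Omega$, the pluriharmonic function $\log\|P\|-\log\|Q\|$ is the real part of a holomorphic function $\varphi$. Put $R=e^\varphi Q$, so that $\|P\|^2=\|R\|^2$ on $B$. Polarization gives
$$\langle P(z),P(w)\rangle=\langle R(z),R(w)\rangle\qquad(z,w\in B).$$
Hence $P(z)\mapsto R(z)$ extends to a well-defined linear isometry $U$ from $\operatorname{span}P(B)$ onto $\operatorname{span}Q(B)$. By the identity theorem, these spans are $E(P)$ and $E(Q)$, and the relation $UP\wedge Q=0$ extends from $B$ to $\Omega$. ∎

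**Existence.** Let $P=(1,z)\otimes(1,f)$. Then $\omega(P)=\omega_n+f^*\omega_d$, and the first component of $P$ is $1$. Choose an orthonormal basis $u_0,\dots,u_m$ of $E(P)$ such that $u_1,\dots,u_m$ have first coordinate zero, and write $P=\sum_j H_ju_j$.

Comparing first coordinates shows that $H_0$ is a nonzero constant. Put $h=(H_1,\dots,H_m)/H_0$. Then $\|P\|^2=|H_0|^2(1+\|h\|^2)$, which gives (1). The $H_j$ are linearly independent because the values of $P$ span $E(P)$, so $h$ is minimally embedded.

If $0\in\Omega$ and $f(0)=0$, then $P(0)=(1,0,\dots,0)$ is orthogonal to $u_1,\dots,u_m$. Thus $h(0)=0$.

**Uniqueness.** Let $\tilde h:\Omega\to\mathbb C^{\tilde m}$ be another minimally embedded solution of (1). Lemma 3, applied to $(1,h)$ and $(1,\tilde h)$, shows that $\tilde m=m$ and that $(1,\tilde h)$ is pointwise proportional to $U(1,h)$ for some $U\in U(m+1)$.

If $h(0)=\tilde h(0)=0$, then $U$ preserves the first coordinate axis. So $U=\lambda\operatorname{diag}(1,U')$ with $|\lambda|=1$ and $U'\in U(m)$, and $\tilde h=U'h$.

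**Bounds.** The space $V=\operatorname{span}\{1,f_1,\dots,f_d\}$ has dimension $d+1$, and
$$m+1=\dim E(P)=\dim V(P)=\dim LV.$$
Parts (i) and (ii) now follow from (2) and (3). This proves Theorem 1. ∎

## 4. The gaps and rational conformal factors

**Corollary 4** ([E, Corollary 1.3]). *Let $h:\Omega\to\mathbb C^m$ be a minimally embedded holomorphic map. Suppose that, for some integer $k\ge0$,*
$$n(k+1)+k<m<n(k+2)-\frac{k(k+1)}2.$$
*Then (1) holds for no holomorphic map $f:\Omega\to\mathbb C^d$, whatever the value of $d$.*

*Proof.* Suppose (1) holds, and let $V=\operatorname{span}\{1,f_1,\dots,f_d\}$. By Lemma 3, $m+1=\dim LV$. If $\dim V\le k+1$, then (3) gives $m\le n(k+1)+k$. If $\dim V\ge k+2$, the first $k+2$ terms in Lemma 2 give
$$m\ \ge\ \sum_{j=0}^{k+1}(n+1-j)-1=n(k+2)-\frac{k(k+1)}2.$$
Both cases contradict the hypothesis. ∎

**Theorem 5** ([E, Theorem 1.4]). *Let $f:\Omega\to\mathbb C^d$ and $h:\Omega\to\mathbb C^m$ be minimally embedded holomorphic maps, and let $a,b,c$ be positive integers with*
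$$\omega_n=\frac ab\,h^*\omega_m-\frac cb\,f^*\omega_d.$$
*Let $e+1$ be the dimension of the span of the components of $(1,f)^{\otimes c}$, and put $M=\sum_{k=1}^a\binom{m+k-1}{k}$. Then*
$$cd\le e\le\sum_{k=1}^c\binom{d+k-1}{k},$$
*and the following hold.*

*(i) If $e\le n$ and $b=1$, then $n(e+1)-e(e-1)/2\le M$ and $am\le n(e+1)+e$.*

*(ii) If $e\ge n$ or $b\ge2$, then $n(n+3)/2\le M$.*

*Proof.* Nonzero finite-dimensional spaces $X,Y$ of holomorphic functions on $\Omega$ satisfy the classical inequality, usually credited to Hopf,
$$\dim XY\ge\dim X+\dim Y-1.$$
This is clear if $\dim X=1$. Otherwise choose $u\in X$, $v\in Y$ and $x\in\Omega$ with $u(x)v(x)\ne0$. Then $uv\notin X_xY$, so $\dim XY\ge1+\dim X_xY$, and induction on $\dim X$ proves the inequality.

Write $X^t$ for the product of $t$ copies of $X$. If $\dim X=p+1$, then iterating this inequality for the lower bound, and counting monomials for the upper bound, gives
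$$tp\ \le\ \dim X^t-1\ \le\ \binom{p+t}{t}-1=\sum_{k=1}^t\binom{p+k-1}{k}. \tag{4}$$

Let $V=\operatorname{span}\{1,f_1,\dots,f_d\}$ and $W=\operatorname{span}\{1,h_1,\dots,h_m\}$. Since $e+1=\dim V^c$, the bounds on $e$ follow from (4).

Lemma 3, applied to $(1,z)^{\otimes b}\otimes(1,f)^{\otimes c}$ and $(1,h)^{\otimes a}$, gives $\dim L^bV^c=\dim W^a$. By (4),
$$am\ \le\ \dim L^bV^c-1\ \le\ M.$$
If $b=1$, apply (2) and (3) to $V^c$, with $e$ in place of $d$. This gives (i), and also (ii) in this case. If $b\ge2$, then $L^bV^c$ contains $L^2$, the space of polynomials of degree at most two. Its dimension is $n(n+3)/2+1$, which gives (ii). ∎

**Remark.** Lemma 2 also reproves the sum-of-squares estimates used in the earlier proofs. Let $F_1,\dots,F_p$ be linearly independent holomorphic functions on $\Omega$. The rank of $\|z\|^2\sum_j|F_j|^2$ is $\dim AV$, where $A=\operatorname{span}\{z_1,\dots,z_n\}$ and $V=\operatorname{span}\{F_1,\dots,F_p\}$. By Lemma 2, this rank is at least $np-p(p-1)/2$ when $p\le n$, and at least $n(n-1)/2+p$ when $p\ge n$. This contains the lower bounds of [GH, Proposition 3] and [E, Theorem 2.3].
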